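\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\G{\Gamma}
\def\V{\mathcal V}
\def\out{{\rm Out}}
\def\hom{{\rm Hom}}
\def\psa{{\rm PSA}(A_\G)}
\def\pso{{\rm PSO}(A_\G)}
\newcommand{\st}{\mathrm{st}}

\title[Support graphs and $\pso$]{Support graphs, BNS invariants, and a short proof of the Day--Wade theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Day and Wade proved that the pure symmetric outer automorphism group of a right-angled Artin group is a right-angled Artin group exactly when its support graphs are forests, the obstruction being a homology group built from the Bieri--Neumann--Strebel invariant.
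We give a short proof of their full theorem.
Both alternatives are read off from a single presentation of the group, and its BNS invariant never has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A finite simple graph $\G$ defines a \emph{right-angled Artin group (RAAG)} $A_\G$, with a generator for each vertex and a commutation relation for each edge.
Let $\psa$ be the group of automorphisms of $A_\G$ that preserve the conjugacy class of every vertex, and let $\pso$ be its image in $\out(A_\G)$.
This paper concerns the following question.

\begin{question}\label{q:main}
For which graphs $\G$ is $\pso$ a RAAG?
\end{question}

The corresponding question for $\psa$ was settled by Charney--Ruane--Stambaugh--Vijayan \cite{CRSV} and Koban--Piggott \cite{KP}.
Question~\ref{q:main} was answered by Day and Wade \cite{DW}, and Wiedmer \cite{W} used their answer to realize every RAAG as a finite-index subgroup of some $\out(A_\G)$.
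Our purpose is to give a simpler proof of the theorem of Day and Wade.

\subsection{BNS invariants}
To show that a group $G$ is not a RAAG one needs an invariant.
Koban and Piggott used the Bieri--Neumann--Strebel invariant $\Sigma(G)$ of \cite{BNS}, through an inclusion-exclusion count.
Day and Wade refined this count to a homology theory.
They take the collection $\V_G$ of maximal subspaces of $\hom(G;\R)$ that avoid $\Sigma(G)$, and form homology groups $H_*(\V_G)$ from the intersections of its members.
These groups depend only on the isomorphism type of $G$.
The definitions are in Sections~\ref{s:arr} and~\ref{s:bns}.

\subsection{Results}
For a vertex $a$ of $\G$, let $\st(a)$ consist of $a$ and its neighbors, and let $I_a$ be the set of components of $\G-\st(a)$.
If $b\notin\st(a)$, we write $[b]_a$ for the component containing $b$.

\begin{definition}
A \emph{SIL} (separating intersection of links) is a triple $(a,b,L)$ in which $a$ and $b$ are distinct nonadjacent vertices and $L\in I_a\cap I_b$.
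The \emph{support graph} $\Delta_a$ is the simple graph on the vertex set $I_a$ whose edges are the pairs $\{[b]_a,L\}$ with $(a,b,L)$ a SIL.
A \emph{loop} in $\Delta_a$ is a cycle through $n\geq3$ distinct vertices.
\end{definition}

\begin{thmA}[Day--Wade {\cite[Theorem B]{DW}}]\label{t:main}
\leavevmode
\begin{enumerate}
\item For a RAAG $G$, the dimension of $H_0(\V_G)$ is the rank of the center of $G$, and $H_n(\V_G)=0$ for all $n>0$.
\item If every support graph of $\G$ is a forest, then $\pso$ is a RAAG.
\item If some support graph of $\G$ contains a loop, then $G=\pso$ has $H_1(\V_G)\neq0$, and so is not a RAAG.
\end{enumerate}
\end{thmA}

\begin{example}
If $\G$ has $n$ vertices and no edges, each $\Delta_a$ is a complete graph on $n-1$ vertices.
So ${\rm PSO}(F_n)$ is a RAAG exactly when $n\leq3$.
\end{example}

The idea of the proof is to view the partial conjugations by $a$ as integer functions on the vertices of $\Delta_a$, modulo constants.
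The relations of $\pso$ then depend only on \emph{which edges a function jumps across} (Proposition~\ref{p:pres}).
In a forest the jumps are independent coordinates, and in those coordinates the presentation is that of a RAAG.
Around a loop the jumps sum to zero, and this relation is a nonzero class in $H_1(\V_G)$.

We quote two theorems, both also used in \cite{DW}: Toinet's presentation of $\psa$, and Meier and VanWyk's description of $\Sigma$ for RAAGs.
The rest of the original argument changes as follows.
\begin{itemize}
\item For (1), splitting the chain complex into simplices replaces the chain homotopies, long exact sequence and induction of \cite[Section 3]{DW}.
\item For (2), a change of basis replaces the case analysis of commutators, the central elements and basepoints, and the construction of two mutually inverse homomorphisms in \cite[Sections 2 and 5]{DW}.
\item For (3), the proof in \cite[Section 4]{DW} starts from Koban and Piggott's full calculation of $\Sigma(\psa)$ and deduces $\Sigma(\pso)$. We use neither calculation; Lemmas~\ref{l:edge} and~\ref{l:three} suffice.
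\end{itemize}

Several ingredients are inherited.
The cycle and cocycle in (3) are versions of those of Day and Wade, and the RAAG in (2) is the one they found, with essentially their edge generators.
Lemmas~\ref{l:edge} and~\ref{l:three} are outer versions of steps in \cite[Section 4]{KP}, which extends work of Orlandi-Korner \cite{OK}; we prove them directly.
The fact about components in the proof of Proposition~\ref{p:pres} is from \cite[Section 4]{GPR}.
Our notion of clashing is in the spirit of the crossing of partitions in McCullough--Miller complexes \cite{MM,AM}.
Chang and Ruffoni \cite{CR} use spanning trees and linear dependences among subspaces in a similar way for Bestvina--Brady groups.

Section~\ref{s:psa} gives the presentation, and Section~\ref{s:arr} contains two lemmas of linear algebra.
Parts (1) and (3) of Theorem~\ref{t:main} are proved in Section~\ref{s:bns}.
Part (2) is proved in Section~\ref{s:forest}, which depends only on Section~\ref{s:psa}.

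\section{Pure symmetric automorphisms}\label{s:psa}

\subsection{Partial conjugations}
For a nonempty union $Y$ of components of $\G-\st(a)$, the \emph{partial conjugation} $\pi^a_Y$ sends $x$ to $axa^{-1}$ for $x\in Y$ and fixes the other vertices.
Conjugation by $a$ is $\omega_a=\pi^a_{\G-\st(a)}$, read as $1$ if $\st(a)=\G$.
We state Toinet's theorem with the redundant generators for inverse letters eliminated.

\begin{theorem}[Toinet {\cite[Theorem 3.1]{Toinet}}]\label{t:toinet}
The partial conjugations generate $\psa$, subject to the following defining relations, in which $a\neq b$:
\begin{enumerate}[{\rm(T1)}]
\item $\pi^a_Y\pi^a_Z=\pi^a_{Y\cup Z}$ if $Y\cap Z=\varnothing$;
\item $[\pi^a_Y,\pi^b_Z]=1$ if $a$ and $b$ are adjacent;
\item $[\pi^a_Y,\pi^b_Z]=1$ if $a$ and $b$ are nonadjacent, $b\notin Y$, $a\notin Z$ and $Y\cap Z=\varnothing$;
\item $[\omega_b,\pi^a_Y]=1$ if $b\notin Y$.
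\end{enumerate}
\end{theorem}

\subsection{A presentation for $\pso$}
Define the abelian group
\[T_a=\{\text{functions } I_a\to\Z\}\,/\,\{\text{constant functions}\},\]
and identify $\pi^a_Y$ with the indicator function of the set of components in $Y$.
We say that $f\in T_a$ \emph{cuts} a pair $\{K,L\}\subset I_a$ if $f(K)\neq f(L)$.

\begin{definition}
For each SIL $(a,b,L)$, we call the edge $\{[b]_a,L\}$ of $\Delta_a$ and the edge $\{[a]_b,L\}$ of $\Delta_b$ \emph{partners}.
Elements $f\in T_a$ and $g\in T_b$ \emph{clash} if some edge of $\Delta_a$ cut by $f$ is a partner of some edge of $\Delta_b$ cut by $g$.
\end{definition}

\begin{proposition}\label{p:pres}
The group $\pso$ is the quotient of the free product of the groups $T_a$ by the relations
\[[f,g]=1\qquad\text{whenever $f\in T_a$ and $g\in T_b$ do not clash, $a\neq b$.}\]
\end{proposition}

\begin{proof}
To pass from $\psa$ to $\pso$ we add the relations $\omega_a=1$.
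These make (T4) redundant, and together with (T1) they present the groups $T_a$.
So $\pso$ is the free product of the $T_a$ modulo (T2) and (T3).

These two families are among the stated relations.
For (T2) this holds because adjacent vertices form no SIL.
In (T3), the indicator functions vanish on $[b]_a$ and $[a]_b$ respectively, so a clash through a SIL $(a,b,L)$ would force $L\subset Y\cap Z$.

Conversely, suppose that $f\in T_a$ and $g\in T_b$ do not clash.
We show that they commute in $\pso$.
By (T2) we may assume that $a$ and $b$ are nonadjacent.
Subtract constants so that $f([b]_a)=0$ and $g([a]_b)=0$.
It is enough to show that $\pi^a_K$ and $\pi^b_L$ commute whenever $f(K)\neq0$ and $g(L)\neq0$.
For such components $b\notin K$ and $a\notin L$, so by (T3) we need only check that $K\cap L=\varnothing$.

Since $K$ is a component of $\G-\st(a)$ other than that of $b$, it contains no neighbor of $b$.
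Thus $K$ is a connected subgraph of $\G-\st(b)$.
If it meets $L$, then $K\subset L$, and by symmetry $K=L$.
But then $f$ and $g$ clash through the SIL $(a,b,L)$, a contradiction.
\end{proof}

We use the same symbol for an element of $T_a$ and for its image in $\pso$.

\section{Subspace arrangements}\label{s:arr}

\subsection{The chain complex}
Let $\V$ be a set of subspaces of a finite-dimensional real vector space $V$, and fix a total order on $\V$.
The chain complex of \cite{DW} has
\[C_0=V,\qquad C_k=\bigoplus_{W_1<\dots<W_k}W_1\cap\dots\cap W_k\quad(k\geq1).\]
Writing $(W_1,\dots,W_k;v)$ for the vector $v$ in the indicated summand, the boundary map is given by $\partial(W;v)=v$ and
\[\partial(W_1,\dots,W_k;v)=\sum_{i=1}^k(-1)^{i-1}(W_1,\dots,\widehat{W_i},\dots,W_k;v).\]
Its homology, which does not depend on the order, is denoted $H_*(V,\V)$.

\subsection{Vanishing and nonvanishing}

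\begin{lemma}\label{l:coord}
Suppose that $V$ has a basis $B$ such that every member of $\V$ is spanned by a subset of $B$.
Then $H_n(V,\V)=0$ for $n>0$, and $\dim H_0(V,\V)$ is the number of elements of $B$ that lie in no member of $\V$.
\end{lemma}

\begin{proof}
Each intersection of members of $\V$ is spanned by the elements of $B$ that it contains.
So $C_*$ is the direct sum, over $s\in B$, of the subcomplexes spanned by $s\in C_0$ and the chains $(W_1,\dots,W_k;s)$.
The summand for $s$ is the augmented chain complex of the simplex with vertex set $\{W\in\V: s\in W\}$, shifted up one degree.
It is acyclic if this set is nonempty, and is a copy of $\R$ in degree zero otherwise.
\end{proof}

\begin{lemma}\label{l:detect}
Let $\varphi\colon V\to\R$ be a function whose restriction to each member of $\V$ is linear.
Suppose that $v_i\in W_i\in\V$ for $i=1,\dots,n$, with $\sum v_i=0$ and $\sum\varphi(v_i)\neq0$.
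Then $H_1(V,\V)\neq0$.
\end{lemma}

\begin{proof}
The rule $(W;v)\mapsto\varphi(v)$ defines a linear functional on $C_1$.
It vanishes on every boundary $(W';v)-(W;v)$, but not on the cycle $\sum(W_i;v_i)$.
\end{proof}

We will also use twice that a real subspace covered by finitely many subspaces is contained in one of them.

\section{BNS invariants and arrangement homology}\label{s:bns}

\subsection{BNS invariants}
Let $G$ be a finitely generated group and let $\chi\in\hom(G;\R)$ be nonzero.
The ray $[\chi]$ belongs to $\Sigma(G)$ if the elements $g$ with $\chi(g)\geq0$ span a connected subgraph of the Cayley graph.
This does not depend on the finite generating set \cite{BNS}.
Put
\[D_G=\{0\}\cup\{\chi\neq0:[\chi]\notin\Sigma(G)\}.\]
Then $\V_G$ is the set of maximal linear subspaces contained in $D_G$, and $H_*(\V_G)$ means $H_*(\hom(G;\R),\V_G)$.
For dimension reasons, every subspace contained in $D_G$ lies in a member of $\V_G$.

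If $q\colon G\to Q$ is surjective, then
\begin{equation}\label{e:quot}
\chi\in D_Q\ \Longrightarrow\ \chi\circ q\in D_G.
\end{equation}
Indeed, for corresponding generating sets, $q$ maps the subgraph for $\chi\circ q$ onto the subgraph for $\chi$.

\subsection{Right-angled Artin groups}
The \emph{support} of a character of a RAAG $A_\Lambda$ is the full subgraph of $\Lambda$ on the vertices where it is nonzero.
A subgraph is \emph{dominating} if each vertex outside it has a neighbor in it.

\begin{theorem}[Meier--VanWyk {\cite[Theorem 4.1]{MVW}}]\label{t:mvw}
A character of $G=A_\Lambda$ lies outside $D_G$ if and only if its support is nonempty, connected and dominating.
\end{theorem}

Note that this property of a full subgraph passes to all larger full subgraphs.

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Let $G=A_\Lambda$, and let $\{\chi_v\}$ be the basis of $\hom(G;\R)$ dual to the vertices of $\Lambda$.
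If $\chi\in D_G$, then so is every character whose support is contained in that of $\chi$.
Hence $D_G$ is a finite union of coordinate subspaces, and each member of $\V_G$ is one of them.
Moreover, $\chi_v$ lies in no member of $\V_G$ exactly when $\{v\}$ is dominating.
Such vertices form a basis of the center of $G$ \cite{Servatius}.
Now apply Lemma~\ref{l:coord}.
\end{proof}

\subsection{Pure symmetric outer automorphisms}
For the rest of this section $G=\pso$.
The relations in Proposition~\ref{p:pres} are commutators, so a character of $G$ may be prescribed freely on each $T_a$.
For distinct $K,L\in I_a$, let $\chi^a_{KL}$ be the character given by $f\mapsto f(L)-f(K)$ on $T_a$, and by zero on the other factors.

\begin{lemma}\label{l:edge}
If $\{K,L\}$ is an edge of $\Delta_a$, then the line $\R\chi^a_{KL}$ lies in $D_G$.
\end{lemma}

\begin{proof}
Since $\chi^a_{LK}=-\chi^a_{KL}$, we may assume that $K=[b]_a$ for a SIL $(a,b,L)$.
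Map to the free group $F_2=\langle x,y\rangle$ by
\[f\mapsto x^{f(L)-f([b]_a)}\quad(f\in T_a),\qquad g\mapsto y^{g(L)-g([a]_b)}\quad(g\in T_b),\]
and kill the other factors.
Two elements of different factors that both have nontrivial image must clash.
So Proposition~\ref{p:pres} gives a homomorphism $G\to F_2$, which is onto because $\pi^a_L\mapsto x$ and $\pi^b_L\mapsto y$.
Every multiple of $\chi^a_{KL}$ factors through it.
By Theorem~\ref{t:mvw}, $D_{F_2}$ contains all characters of $F_2$, so the lemma follows from \eqref{e:quot}.
\end{proof}

\begin{lemma}\label{l:three}
If $\chi\in D_G$ and $a$ is a vertex of $\G$, then $\chi(\pi^a_K)\neq0$ for at most two components $K\in I_a$.
\end{lemma}

\begin{proof}
Suppose that $\chi$ is nonzero on $\pi^a_{K_1}$, $\pi^a_{K_2}$ and $\pi^a_{K_3}$, with the $K_i$ distinct.
Let $\Lambda$ be the graph whose vertices are the symbols
\[\pi^a_K\quad(K\in I_a)\qquad\text{and}\qquad\pi^b_L\quad(b\neq a,\ L\in I_b,\ a\notin L),\]
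two being adjacent if they commute in $G$.
For each $b$ we have left out at most one $\pi^b_L$, and $\prod_{L\in I_b}\pi^b_L=1$.
So the natural map $q\colon A_\Lambda\to G$ is onto.

Consider a vertex $\pi^b_L$ of $\Lambda$ with $b\neq a$.
As $a\notin L$, a clash between $\pi^b_L$ and $\pi^a_K$ can only come from the SIL $(a,b,L)$, and then $K=L$ or $K=[b]_a$.
Hence $\pi^b_L$ commutes with at least one of the three elements $\pi^a_{K_i}$.
Since $T_a$ is abelian, these three form a dominating triangle in $\Lambda$, and it lies in the support of $\chi\circ q$.
Theorem~\ref{t:mvw} gives $\chi\circ q\notin D_{A_\Lambda}$, contradicting \eqref{e:quot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
Let $K_1,\dots,K_n$ be a loop in $\Delta_a$, with indices modulo $n\geq3$, and put $\chi_i=\chi^a_{K_iK_{i+1}}$.
Then $\sum\chi_i=0$, and each $\chi_i$ lies in a member of $\V_G$ by Lemma~\ref{l:edge}.
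Define a function on $\hom(G;\R)$ by
\[\varphi(\chi)=\begin{cases}\chi(\pi^a_{K_2})&\text{if }\chi(\pi^a_{K_1})\neq0,\\0&\text{otherwise.}\end{cases}\]
The only $\chi_i$ that is nonzero on both $\pi^a_{K_1}$ and $\pi^a_{K_2}$ is $\chi_1$, so $\sum\varphi(\chi_i)=\varphi(\chi_1)=1$.

It remains to see that $\varphi$ is linear on each $W\in\V_G$.
Consider the linear map $r\colon W\to\R^{I_a}$ given by $r(\chi)=(\chi(\pi^a_K))_{K\in I_a}$.
The entries of $r(\chi)$ sum to zero, and by Lemma~\ref{l:three} at most two of them are nonzero.
So $r(W)$ is covered by finitely many lines, and $\dim r(W)\leq1$.
If the $K_1$-coordinate vanishes on $r(W)$, then $\varphi=0$ on $W$.
Otherwise it vanishes only at $0\in r(W)$, and $\varphi(\chi)=\chi(\pi^a_{K_2})$ for all $\chi\in W$.
In both cases $\varphi$ is linear on $W$.

Lemma~\ref{l:detect} now gives $H_1(\V_G)\neq0$, and by part (1) the group $G$ is not a RAAG.
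\end{proof}

\section{A RAAG presentation when the support graphs are forests}\label{s:forest}

Suppose that every $\Delta_a$ is a forest.
For each $a$ with $I_a\neq\varnothing$, add edges to $\Delta_a$ to obtain a tree $\widehat\Delta_a$ on the same vertex set.
The added edges have no partners.
Let $\Theta$ be the graph with a vertex for each edge of $\bigsqcup_a\widehat\Delta_a$, in which two distinct vertices are adjacent unless they are partners.
The following theorem completes the proof of Theorem~\ref{t:main}.

\begin{theorem}
If every support graph is a forest, then $\pso\cong A_\Theta$.
\end{theorem}

\begin{proof}
Orient the edges of the trees.
A function on the vertices of a tree is determined up to a constant by its increments along the edges, and these increments can be chosen arbitrarily.
So $T_a$ is free abelian, with a basis $\{t_e\}$ indexed by the edges of $\widehat\Delta_a$, where $t_e$ has increment $1$ along $e$ and $0$ along the other edges.
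The element $t_e$ occurs in the expansion of $f\in T_a$ exactly when $f$ cuts $e$.

It follows that $t_e$ and $t_{e'}$ clash exactly when $e$ and $e'$ are partners.
It also follows that if $f$ and $g$ do not clash, then no basis element occurring in $f$ clashes with one occurring in $g$.
Thus every relation $[f,g]=1$ of Proposition~\ref{p:pres} is a consequence of those relations of the proposition in which $f$ and $g$ are basis elements.
Together with the commutators that present each $T_a$, this leaves
\[\pso=\big\langle\, t_e\ \big|\ [t_e,t_{e'}]=1\text{ unless $e$ and $e'$ are partners}\,\big\rangle,\]
which is the defining presentation of $A_\Theta$.
\end{proof}

\end{document}
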